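\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ca}{\curvearrowright}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\renewcommand{\L}{\mathcal L}
\newcommand{\sG}{\mathscr G}
\newcommand{\sN}{\mathscr N}
\newcommand{\sU}{\mathscr U}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Cartan Subalgebras and Graph Product Groups\\ via a Cotlar Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
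We give a direct proof of the theorems of Chifan and Kunnawalkam Elayavalli on absence and uniqueness of Cartan subalgebras for graph product groups. The normalizer theorems of Popa--Vaes and Ioana--Vaes are replaced by one identity for reduced words and the Powers--St\o rmer inequality. No deformation or approximation property is used.
\end{abstract}

\section{Introduction}

A countable icc group $\Ga$ gives rise to a II$_1$ factor $\L(\Ga)$, and a free ergodic probability measure preserving (pmp) action $\Ga\ca X$ to a II$_1$ factor $L^\infty(X)\rtimes\Ga$. In the latter, $L^\infty(X)$ is a Cartan subalgebra, that is, a maximal abelian subalgebra (masa) whose normalizer generates the factor. When it is the only one up to unitary conjugacy, the factor remembers the orbit equivalence relation of the action.

Voiculescu proved with free entropy that the free group factors have no Cartan subalgebra \cite{Vo96}. Ozawa and Popa obtained uniqueness for profinite actions of free groups \cite{OP07}, and Popa and Vaes for all their free ergodic pmp actions \cite{PV11}. Both uniqueness proofs use the weak amenability of free groups to produce a form of weak compactness. Ioana \cite{Io12} and Vaes \cite{Va13} then described normalizers in amalgamated free products. They deform the algebra, as in \cite{IPP05}, inside a crossed product by $\mathbb F_2$, apply \cite{PV11} there, and transfer the conclusion back.

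For graph product groups, following work of Caspers in the Coxeter case \cite{Ca16}, the problem was settled by Chifan and Kunnawalkam Elayavalli \cite{CKE21}. They combine the Ioana--Vaes theorem with a transfer of masas to subalgebras \cite{CIK13} and the theory of parabolic subgroups \cite{AM10}. Later work on strong solidity of graph products \cite{BC23,BCC24} also passes through \cite{Va13}. This note proves the results of \cite{CKE21} without any of these ingredients.

Let $\sG$ be a finite simple graph with vertex set $V\neq\emptyset$, and let $\Ga_v$, $v\in V$, be nontrivial countable groups. The graph product $\sG\{\Ga_v\}$ is the quotient of their free product in which $\Ga_v$ and $\Ga_w$ commute whenever $v$ and $w$ are adjacent. The irreducible join factors of $\sG$ are spanned by the connected components of the complementary graph. Let $V_0\subset V$ be the union of those components that are either a single vertex or a pair $\{v,w\}$ with $\Ga_v\cong\Ga_w\cong\mathbb Z_2$. In this notation, the main results of \cite{CKE21} are as follows.

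\begin{thm}\label{none}
If $\Ga=\sG\{\Ga_v\}$ is icc and $V_0\neq V$, then $\L(\Ga)$ has no Cartan subalgebra.
\end{thm}

\begin{cor}\label{none2}
If $\Ga=\sG\{\Ga_v\}$ is icc, $\sG$ is not complete and $|\Ga_v|\geq3$ for all $v$, then $\L(\Ga)$ has no Cartan subalgebra.
\end{cor}

\begin{thm}\label{unique}
Let $\Ga=\sG\{\Ga_v\}$ with $V_0=\emptyset$, and let $\Ga\ca X$ be a free ergodic pmp action. Then every Cartan subalgebra of $L^\infty(X)\rtimes\Ga$ is unitarily conjugate to $L^\infty(X)$.
\end{thm}

We deduce these from Theorem \ref{main}, which contains both intertwining theorems of \cite[Section 3]{CKE21}. Theorem \ref{unique} includes the uniqueness theorems for $\mathbb F_n$, $2\le n<\infty$, and for free products \cite{PV11,Io12}, so these receive a short proof as well.

The idea is that commuting elements cannot play ping-pong. In an amalgam, a net of self-adjoint unitaries going to infinity defines a state on an algebra of operators that read the beginning of a word. We show that the states of two commuting nets are never nearly orthogonal. If the net lies in an abelian algebra $\A$, all translates of its state under the normalizer of $\A$ therefore overlap by a fixed amount. Averaging their square roots gives an invariant state, which the amalgam does not allow.

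The identity behind the overlap estimate is the free Cotlar identity of Mei and Ricard \cite{MR16}, in the pointwise form of Gonz\'alez-P\'erez, Parcet and Xia \cite[Theorem A]{GPX22}. Houdayer and Ioana \cite{HI23} have applied the $L^p$ estimates of \cite{MR16} to commuting unitaries in ultrapowers of free products; here only the identity is needed. Limit states on boundary algebras, and the use of biduals to handle them, come from \cite{BC14,BIP18,DKEP22}. The scheme as a whole is modelled on Adams' argument in orbit equivalence \cite{Ad94}, where an amenable subrelation determines boundary data that its normalizer must preserve. To our knowledge, the overlap estimate (Lemma \ref{pingpong}) and its use in place of weak compactness are new.

\section{Preliminaries}

\subsection{Graph products of groups}

For $S\subset V$, let $\Ga_S$ be the subgroup of $\Ga=\sG\{\Ga_v\}$ generated by the $\Ga_v$, $v\in S$. Killing the other vertex groups defines a retraction $\rho_S:\Ga\to\Ga_S$ with $\rho_S(\Ga_{S'})=\Ga_{S\cap S'}$. Hence $\Ga_S$ is the graph product over the subgraph spanned by $S$, and $\Ga_S\cap\Ga_{S'}=\Ga_{S\cap S'}$. Write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. Comparing presentations gives \cite[Lemma 3.20]{Gr90}
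\begin{equation}\label{split}
\Ga=\Ga_{V\setminus\{v\}}\ast_{\Ga_{\lk(v)}}\Ga_{\st(v)},\qquad \Ga_{\st(v)}=\Ga_v\times\Ga_{\lk(v)}.
\end{equation}
Given a subgroup $\Sigma$ of a group $\Ga$, we call a subset of $\Ga$ \emph{$\Sigma$-small} if it is a finite union of sets $g\Sigma h$ with $g,h\in\Ga$.

\begin{lem}\label{graph}
\begin{enumerate}
\item If $v\notin V_0$, then $\Ga_{\lk(v)}$ has index at least $2$ in both factors of the amalgam \eqref{split}, and at least $3$ in one of them.
\item Let $V=U\sqcup W$, where $U\neq\emptyset$ and every vertex of $U$ is adjacent to every vertex of $W$. If $F_v$ is $\Ga_{\lk(v)}$-small for each $v\in U$, then $\bigcap_{v\in U}F_v$ is covered by finitely many cosets of $\Ga_W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $S=V\setminus\st(v)$ is nonempty and $\Ga_S\cap\Ga_{\lk(v)}=\{1\}$. So the first index is at least $|\Ga_S|\geq2$, and the second is $|\Ga_v|\ge2$. Suppose both equal $2$. Then $S=\{w\}$ and $\Ga_v\cong\Ga_w\cong\mathbb Z_2$. As $v\notin V_0$, some $t\in\lk(v)$ is not adjacent to $w$. But then $\Ga_{\lk(v)}$ meets $\Ga_{\{t,w\}}=\Ga_t\ast\Ga_w$ in the infinite index subgroup $\Ga_t$, a contradiction.

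(2) A set $g\Sigma h$ is a left coset of $h^{-1}\Sigma h$, and a nonempty intersection of left cosets is a left coset of the intersection of the subgroups. It thus suffices to show that an element conjugate into $\Ga_{\lk(v)}$ for all $v\in U$ lies in $\Ga_W$. If $x\in\Ga_S$ is conjugate to $y\in\Ga_{S'}$, then $y=\rho_{S'}(y)$ is conjugate to $\rho_{S'}(x)\in\Ga_{S\cap S'}$. We conclude by iterating, since $\bigcap_{v\in U}\lk(v)=W$ and $\Ga_W$ is normal.
\end{proof}

\subsection{Popa's intertwining-by-bimodules techniques}

Throughout, $(\M,\tau)$ is a tracial von Neumann algebra and $p\in\M$ is a nonzero projection.

\begin{thm}[{\cite[Theorem 2.1, Corollary 2.3]{Po03}}]\label{popa}
Let $\A\subset p\M p$ and $\Q\subset q\M q$ be von Neumann subalgebras, and let $G\subset\sU(\A)$ be a group generating $\A$. The following are equivalent.
\begin{enumerate}
\item There are projections $p_0\in\A$, $q_0\in\Q$, a normal $*$-homomorphism $\theta:p_0\A p_0\to q_0\Q q_0$ and a nonzero partial isometry $w\in p_0\M q_0$ with $xw=w\theta(x)$ for all $x\in p_0\A p_0$.
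\item There are $k\geq1$, a normal $*$-homomorphism $\theta:\A\to M_k(\Q)$ and a nonzero partial isometry $w=(w_1,\dots,w_k)\in M_{1,k}(p\M q)$ with $xw=w\theta(x)$ for all $x\in\A$.
\item No net $(a_n)$ in $G$ satisfies $\|E_\Q(x^*a_ny)\|_2\to0$ for all $x,y\in p\M q$.
\end{enumerate}
In this case one writes $\A\prec_\M\Q$.
\end{thm}

For the standard formulation with a generating group $G$, see also \cite[Section 2]{DHI16}.

\begin{thm}[{\cite[Theorem A.1]{Po01}}]\label{conj}
Two Cartan subalgebras $\A,\Q$ of a II$_1$ factor $\M$ with $\A\prec_\M\Q$ are unitarily conjugate.
\end{thm}

An inclusion $\N\subset p\M p$ has \emph{finite index} if there is $\lambda>0$ with $\|E_\N(x)\|_2\geq\lambda\|x\|_2$ for all positive $x\in p\M p$. This implies $p\M p\prec_{p\M p}\N$ (\cite[Lemma 2.3]{PP86}; see \cite[Lemma 2.4]{CIK13}), hence $\M\prec_\M\N$ by condition (1).

Let $\A\subset p\M p$ be abelian and let $\N=\sN_{p\M p}(\A)''$ be the algebra generated by its normalizer. Then $\A'\cap p\M p\subset\N$, so $\N'\cap p\M p$ is the center $\mathcal Z(\N)$. Suppose $\N\subset p\M p$ has finite index and $0\ne s\in\mathcal Z(\N)$ is a projection. Then $E_{\N s}=E_\N$ on $s\M s$, so $\N s\subset s\M s$ has finite index. In particular,
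\begin{equation}\label{index}
\M\prec_\M\N s,\quad\text{and}\quad\sN_{s\M s}(\A s)''\subset s\M s\ \text{ has finite index.}
\end{equation}

Now let $\M=\P\rtimes\Ga$ for a trace preserving action on a tracial von Neumann algebra $\P$, and put $\M_0=\operatorname{span}\{xu_g:x\in\P,\ g\in\Ga\}$. For $F\subset\Ga$, let $e_F$ be the orthogonal projection of $L^2(\M)$ onto the closed span of the $\P u_g$, $g\in F$. Given a subgroup $\Sigma<\Ga$, we say that
\begin{itemize}
\item a set $Y\subset L^2(\M)$ is \emph{$\Sigma$-tight} if $\inf_F\sup_{\xi\in Y}\|\xi-e_F\xi\|_2=0$, the infimum being over the $\Sigma$-small sets $F$;
\item a bounded net $(\xi_n)$ in $L^2(\M)$ \emph{escapes} (from $\Sigma$) if $\|e_F\xi_n\|_2\to0$ for all $\Sigma$-small $F$.
\end{itemize}
Both properties are preserved by adjoints, by the projections $e_F$, and by left and right multiplication by $\M_0$. For sets and nets that are bounded in operator norm, $\|\cdot\|_2$-approximation shows that they are preserved by multiplication by $\M$ too. Note that $\|e_{g\Sigma h}(x)\|_2=\|E_{\P\rtimes\Sigma}(u_g^*xu_h^*)\|_2$.

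The next lemma is known (see \cite[Section 2]{Va10} and \cite[Lemma 2.4]{DHI16}); we include its proof.

\begin{lem}\label{tight}
Let $\A\subset p\M p$ be abelian and $\N=\sN_{p\M p}(\A)''$. If $\A s\prec_\M\P\rtimes\Sigma$ for all nonzero projections $s\in\mathcal Z(\N)$, then $\sU(\A)$ is $\Sigma$-tight.
\end{lem}

\begin{proof}
The vectors $\xi\in pL^2(\M)$ for which $\sU(\A)\xi$ is tight form a closed right $\M_0$-module. It is therefore of the form $rL^2(\M)$ for a projection $r\leq p$ in $\M$. If $u$ normalizes $\A$, then $\sU(\A)ur=u\,\sU(\A)r$ is tight, so $ur=rur$. Hence $s=p-r\in\mathcal Z(\N)$.

If $s\neq0$, take $\theta$ and $w$ as in Theorem \ref{popa}(2) for $\A s\prec_\M\P\rtimes\Sigma$. For $a\in\sU(\A)$ we have $aw_j=\sum_iw_i\theta(as)_{ij}$, where the $\theta(as)_{ij}$ are contractions in $\P\rtimes\Sigma$. So $\sU(\A)w_j$ is tight, and $w_j=rw_j=rsw_j=0$ for all $j$. This is impossible, so $r=p$.
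\end{proof}

\subsection{The standard form}\label{standard}

We use the following facts from \cite{Ha75}. For every von Neumann algebra $\R$ there is a Hilbert space $L^2(\R)$, with commuting normal left and right $\R$-actions, containing a cone that is stable under $\xi\mapsto T\xi T^*$ for all $T\in\R$. Every normal positive functional on $\R$ equals $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$ for a unique $\xi$ in the cone. If such a vector $\xi$ is fixed by a projection on the left, it is also fixed by it on the right. Finally, vectors $\xi,\xi'$ in the cone satisfy $\langle\xi,\xi'\rangle\geq0$ and the Powers--St\o rmer inequality
\begin{equation}\label{PS}
\|\xi-\xi'\|^2\leq\|\omega_\xi-\omega_{\xi'}\|.
\end{equation}

\section{Proofs of the main results}

Everything follows from the next theorem. Since $V_0$ spans a join factor of $\sG$, it implies \cite[Theorems 3.1 and 3.2]{CKE21}.

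\begin{thm}\label{main}
Let $\Ga=\sG\{\Ga_v\}$, let $\Ga\ca\P$ be a trace preserving action, and put $\M=\P\rtimes\Ga$. If $\A\subset p\M p$ is an abelian von Neumann subalgebra and $\sN_{p\M p}(\A)''\subset p\M p$ has finite index, then $\A\prec_\M\P\rtimes\Ga_{V_0}$.
\end{thm}

We first prove the corresponding result for a single amalgam. As a statement it is a consequence of \cite[Theorem A]{Va13}, which we do not use.

\begin{thm}\label{amalgam}
Let $\Ga=\Ga_1\ast_\Sigma\Ga_2$ with $[\Ga_1:\Sigma]\geq3$ and $[\Ga_2:\Sigma]\geq2$, let $\Ga\ca\P$ be a trace preserving action, and put $\M=\P\rtimes\Ga$. If $\A\subset p\M p$ is an abelian von Neumann subalgebra and $\N=\sN_{p\M p}(\A)''\subset p\M p$ has finite index, then $\A\prec_\M\P\rtimes\Sigma$.
\end{thm}

Keep this notation and put $\Q=\P\rtimes\Sigma$. Every $g\in\Ga\setminus\Sigma$ is a reduced word, with letters taken alternately from $\Ga_1\setminus\Sigma$ and $\Ga_2\setminus\Sigma$. The factors containing its first and last letters depend only on $g$. Let $H$ be the set of elements whose first letter is in $\Ga_1\setminus\Sigma$, and let $\chi$ be its indicator function. The Cotlar identity reads
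\begin{equation}\label{cotlar}
\big(\chi(gh)-\chi(g)\big)\big(\chi(h)-\chi(g^{-1})\big)=1_\Sigma(g)\,\chi(h)\qquad(g,h\in\Ga).
\end{equation}
For $g\in\Sigma$ it holds because $\chi(g)=\chi(g^{-1})=0$ and $\chi(gh)=\chi(h)$. If $g\notin\Sigma$ and $\chi(h)\neq\chi(g^{-1})$, then either $h\in\Sigma$, or $h$ begins in a different factor from the one in which $g$ ends. No cancellation occurs in $gh$, so $\chi(gh)=\chi(g)$.

Put $f=e_H$ and
\[
\B_0=\M_0+\operatorname{span}\M_0f\M_0\subset\mathbb B(L^2(\M)).
\]
The projection $f$ commutes with $\P$, and \eqref{cotlar} says that $(f-\chi(g))u_g(f-\chi(g^{-1}))=1_\Sigma(g)u_gf$. Hence $f\M_0f\subset\B_0$, and $\B_0$ is a unital $*$-algebra. We write $T(\xi)$ for the image of a vector $\xi$ under $T$, to distinguish it from products in $L^1(\M)$.

\begin{lem}\label{right}
If $(\xi_n)$ escapes, $T\in\B_0$ and $x\in\M_0$, then $\|T(\xi_nx)-T(\xi_n)x\|_2\to0$.
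\end{lem}

\begin{proof}
Escaping nets are stable under multiplication by $\M_0$. So we may assume that $T=f$, and that $x\in\P$ or $x=u_k$ with $k\in\Ga_1\cup\Ga_2$. In the first case the difference is zero. In the second, $\chi(gk)=\chi(g)$ unless $g$ or $gk$ lies in $\Sigma$, so the norm is at most $\|e_{\Sigma\cup\Sigma k^{-1}}\xi_n\|_2$.
\end{proof}

For $S\in\B_0$ and $\xi,\eta\in L^2(\M)$, at least one of which lies in $\M$, define
\[
D_S(\xi,\eta)=S(\xi\eta)-S(\xi)\eta\in L^1(\M).
\]
This measures how much $\eta$ affects the beginning of the product $\xi\eta$. By Cauchy--Schwarz,
\begin{equation}\label{bound}
\|D_S(\xi,\eta)\|_1\leq2\|S\|\min\{\|\xi\|_\infty\|\eta\|_2,\ \|\xi\|_2\|\eta\|_\infty\}.
\end{equation}
For $T\in\B_0$ put $T^\sharp(\xi)=(T^*(\xi^*))^*$. Thus $f^\sharp=e_{H^{-1}}$, and for $x,y\in\M_0$ we have $x^\sharp(\xi)=\xi x$ and $(xfy)^\sharp(\xi)=f^\sharp(\xi x)y$. In the next two lemmas we drop the index $n$ from the nets, and $\approx$ means that the difference tends to $0$ in $L^1(\M)$.

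\begin{lem}\label{slide}
Let $a=(a_n)$ and $b=(b_n)$ be nets of contractions in $\M$, with $b$ escaping. Then
\[
D_S(b,T(a))\approx D_S(T^\sharp(b),a)\qquad\text{for all }S,T\in\B_0.
\]
\end{lem}

\begin{proof}
Suppose first that $S=f$. For $x\in\M_0$, an escaping net $\xi$ and a bounded net $\eta$ in $L^2(\M)$, one of them lying in $\M$, Lemma \ref{right} gives
\begin{equation}\label{rule1}
D_f(\xi,x\eta)-D_f(\xi x,\eta)=\big(f(\xi x)-f(\xi)x\big)\eta\approx0.
\end{equation}
Also,
\begin{equation}\label{rule2}
D_f(c,f(d))-D_f(f^\sharp(c),d)=E_\Q(c)f(d)\qquad(c,d\in\M).
\end{equation}
Indeed, for $c\in\P u_g$ and $d\in\P u_h$, this is \eqref{cotlar} multiplied by $cd$. Each term is bilinear, and separately continuous from $\|\cdot\|_2$ to $\|\cdot\|_1$ on bounded subsets of $\M$. So \eqref{rule2} follows from Kaplansky's density theorem.

The case $T\in\M_0$ is \eqref{rule1}. For $T=xfy$ we use \eqref{rule1}, then \eqref{rule2} with $\|E_\Q(bx)\|_2\to0$, then \eqref{rule1} again:
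\[
D_f(b,xf(ya))\approx D_f(bx,f(ya))\approx D_f(f^\sharp(bx),ya)\approx D_f(f^\sharp(bx)y,a).
\]
By linearity this settles the case $S=f$.

If $S\in\M_0$, then $D_S=0$. If $S=xfy$, then $D_S(\xi,\eta)=xD_f(y\xi,\eta)$, so
\[
D_S(b,T(a))\approx xD_f(T^\sharp(yb),a)\approx xD_f(yT^\sharp(b),a)=D_S(T^\sharp(b),a).
\]
The middle step uses \eqref{bound} and $\|T^\sharp(yb)-yT^\sharp(b)\|_2\to0$, which is Lemma \ref{right} for $T^*$, $b^*$ and $y^*$.
\end{proof}

\begin{lem}\label{pingpong}
Let $(a_n)$ and $(b_n)$ be escaping nets of self-adjoint contractions in $\M$ with $a_nb_n=b_na_n$. For every self-adjoint contraction $T\in\B_0$,
\[
\|a_nb_n\|_1\leq5\big(\|(1-T)(a_n)\|_2+\|T(b_n)\|_2\big)+o(1).
\]
\end{lem}

\begin{proof}
Put $\alpha=(1-T)(a)$, $\beta=T(b)$ and $\delta=\|\alpha\|_2+\|\beta\|_2$. By self-adjointness, $T^\sharp(b)=\beta^*$ and $(1-T)^\sharp(a)=\alpha^*$. Writing $a=\alpha+T(a)$ and $b=\beta+(1-T)(b)$, we get from Lemma \ref{slide} that
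\[
D_T(b,a)\approx D_T(b,\alpha)+D_T(\beta^*,a),\qquad D_T(a,b)\approx D_T(a,\beta)+D_T(\alpha^*,b).
\]
By \eqref{bound}, each right-hand side has $\|\cdot\|_1$-norm at most $2\delta$. Since $ab=ba$, we have $D_T(b,a)-D_T(a,b)=T(a)b-T(b)a$. Therefore
\[
ab=\alpha b+\beta a+D_T(b,a)-D_T(a,b),
\]
and $\|ab\|_1\leq\delta+4\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amalgam}]
Suppose that $\A\nprec_\M\Q$. As $\A$ is abelian, its self-adjoint unitaries form a group, and they generate $\A$. By Theorem \ref{popa} there is an escaping net $(a_n)$ in $\A$ with $a_n=a_n^*$ and $a_n^2=p$. Passing to a subnet, we may assume that
\[
\varphi(T)=\lim_n\langle T(a_n),a_n\rangle
\]
exists for all $T\in\mathbb B(L^2(\M))$. Note that $\varphi(x)=\tau(xp)$ for $x\in\M$. Let $\B$ be the norm closure of $\B_0$ and put $\R=\B^{**}$. The restriction of $\varphi$ to $\B$ extends to a normal positive functional $\omega_\xi$ on $\R$, with $\xi$ in the cone of $L^2(\R)$.

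\smallskip
\emph{Step 1. An embedding of $\M$ into $\R$.}
Let $\mathcal C\subset\B$ be the norm closure of $\M_0$. The inclusion $\mathcal C\subset\M$ extends to a normal surjection $\kappa:\mathcal C^{**}\to\M$, whose kernel is $\mathcal C^{**}(1-z)$ for a central projection $z\in\mathcal C^{**}$. Inverting $\kappa$ on $\mathcal C^{**}z$ gives a normal $*$-homomorphism $\iota:\M\to\R$ with $\iota(x)=xz$ for $x\in\M_0$. On $\mathcal C^{**}$ we have $\omega_\xi=\tau(\kappa(\cdot)p)$. Hence $\xi=z\xi=\iota(p)\xi=\xi\iota(p)$, and $\|\iota(x)\xi\|=\|xp\|_2$ for $x\in\M$. Moreover,
\begin{equation}\label{limit}
\|T\iota(x)\xi\|=\lim_n\|T(xa_n)\|_2\qquad(T\in\B,\ x\in\M).
\end{equation}
This holds by definition for $x\in\M_0$, and both sides are $\|\cdot\|_2$-continuous in $x$.

\smallskip
\emph{Step 2. The translates of $\xi$ overlap uniformly.}
Let $u\in\sN_{p\M p}(\A)$. Put $b_n=ua_nu^*\in\A$ and $\xi_u=\iota(u)\xi\iota(u)^*$. The net $(b_n)$ escapes, $b_n$ commutes with $a_n$, and $\|a_nb_n\|_1=\tau(p)$. For $T\in\B_0$ and a contraction $y\in\M_0$, Lemma \ref{right} and \eqref{limit} give
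\[
\limsup_n\|T(ua_ny)\|_2\leq\|T\iota(u)\xi\|=\|T\xi_u\|.
\]
Letting $y\to u^*$ in $\|\cdot\|_2$, we obtain $\limsup_n\|T(b_n)\|_2\leq\|T\xi_u\|$. Lemma \ref{pingpong} now yields
\begin{equation}\label{overlap}
\tau(p)\leq5\big(\|(1-T)\xi\|+\|T\xi_u\|\big)
\end{equation}
for all self-adjoint contractions $T\in\B_0$. By Kaplansky's theorem, \eqref{overlap} holds for all self-adjoint contractions $T\in\R$.

Let $T$ be the support projection of the positive part of $\omega_\xi-\omega_{\xi_u}$. Since $\|\xi\|^2=\|\xi_u\|^2=\tau(p)$, the inequalities \eqref{PS} and \eqref{overlap} give
\begin{align*}
2\tau(p)-2\langle\xi_u,\xi\rangle\leq\|\omega_\xi-\omega_{\xi_u}\|
&=2\tau(p)-2\|(1-T)\xi\|^2-2\|T\xi_u\|^2\\
&\leq2\tau(p)-\tau(p)^2/25.
\end{align*}
Thus $\langle\xi_u,\xi\rangle\geq\tau(p)^2/50$ for every $u\in\sN_{p\M p}(\A)$.

\smallskip
\emph{Step 3. An invariant functional.}
Let $\eta$ be the vector of least norm in the closed convex hull of the $\xi_u$. Then $\eta=\iota(p)\eta\iota(p)$, and $\eta\neq0$ by Step 2. The normalizer acts on the hull by isometries, so it fixes $\eta$. As $\iota$ is normal,
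\[
\iota(x)\eta=\eta\iota(x)\qquad(x\in\N).
\]
The support $s\le p$ of the normal functional $\omega_\eta\circ\iota$ on $\M$ commutes with the normalizer, so $0\neq s\in\mathcal Z(\N)$. By \eqref{index} and Theorem \ref{popa}(2), there are a $*$-homomorphism $\theta:\M\to M_k(\N s)$ and a nonzero $w\in M_{1,k}(\M s)$ with $xw=w\theta(x)$ for $x\in\M$. (If $\N=\M$, one can take $w=s$ and $\theta(x)=xs$.)

Consider the row vector $\zeta=(\iota(w_1)\eta,\dots,\iota(w_k)\eta)\in L^2(\R)^k$, which is nonzero by the definition of $s$. Let $M_k(\M)$ act on such rows from the right through $\iota$. Since $u_g\iota(w_j)=\iota(u_gw_j)$ and $\eta$ is $\N$-central, we have $u_g\zeta=\zeta\theta(u_g)$ for all $g\in\Ga$. In particular $\zeta=\zeta\theta(1)$. So the nonzero positive functional $\psi(T)=\langle T\zeta,\zeta\rangle$ on $\B$ satisfies
\[
\psi(u_g^*Tu_g)=\langle T\zeta\theta(u_g),\zeta\theta(u_g)\rangle=\langle T\zeta\theta(1),\zeta\rangle=\psi(T).
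\]

\smallskip
\emph{Step 4. The contradiction.}
We have $gH\cap H=\emptyset$ for $g\in\Ga_2\setminus\Sigma$, and $g(\Ga\setminus H)\subset H$ for $g\in\Ga_1\setminus\Sigma$. So $H$ has two disjoint left translates, and $\Ga\setminus H$ has three pairwise disjoint ones. Since $u_ge_Fu_g^*=e_{gF}$, the invariance of $\psi$ gives
\[
\psi(1)=\psi(f)+\psi(1-f)\leq\big(\tfrac12+\tfrac13\big)\psi(1),
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\N=\sN_{p\M p}(\A)''$, $U=V\setminus V_0$ and $W=V_0$. We may assume $U\neq\emptyset$. By Lemma \ref{graph}(1), \eqref{index} and Theorem \ref{amalgam},
\begin{equation}\label{links}
\A s\prec_\M\P\rtimes\Ga_{\lk(v)}\quad\text{for all $v\in U$ and all nonzero projections $s\in\mathcal Z(\N)$.}
\end{equation}
Lemma \ref{tight} provides $\Ga_{\lk(v)}$-small sets $F_v$ with $\|a-e_{F_v}a\|_2\leq\|p\|_2/(2|U|)$ for all $a\in\sU(\A)$. By Lemma \ref{graph}(2), $F=\bigcap_{v\in U}F_v$ is covered by finitely many cosets $g_j\Ga_W$. Hence
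\[
\sum_j\|E_{\P\rtimes\Ga_W}(u_{g_j}^*a)\|_2\geq\|e_Fa\|_2\geq\|p\|_2/2\qquad(a\in\sU(\A)),
\]
and $\A\prec_\M\P\rtimes\Ga_W$ by Theorem \ref{popa}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{none}]
Write $\M=\L(\Ga)=\Q\,\bar\otimes\,\L(\Lambda)$, where $\Q=\L(\Ga_{V_0})$ and $\Lambda=\Ga_{V\setminus V_0}$. The group $\Lambda$ is nontrivial and icc, so $\L(\Lambda)$ is a II$_1$ factor. If $\A\subset\M$ is a Cartan subalgebra, then $\A\prec_\M\Q$ by Theorem \ref{main}. Take $\theta$ and $w$ as in Theorem \ref{popa}(2), and put $r=\theta(1)$. The algebra
\[
\mathcal D=\theta(\A)'\cap rM_k(\M)r=\big(\theta(\A)'\cap rM_k(\Q)r\big)\,\bar\otimes\,\L(\Lambda)
\]
is of type II$_1$. On the other hand, $w^*w\in\mathcal D$ and $w\mathcal Dw^*\subset\A'\cap\M=\A$. So $w^*w$ is a nonzero abelian projection of $\mathcal D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{none2}]
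No vertex group has order two, so each vertex of $V_0$ is adjacent to all other vertices. As $\sG$ is not complete, $V_0\neq V$ and Theorem \ref{none} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Theorem \ref{main}, every Cartan subalgebra $\A$ of $\M=L^\infty(X)\rtimes\Ga$ satisfies $\A\prec_\M L^\infty(X)$. Now apply Theorem \ref{conj}.
\end{proof}

\noindent\textbf{Remarks.}
(1) The hypothesis of \cite[Theorem 1.3]{CKE21} forbids join decompositions $\sG=\mathscr H\circ\mathscr K$ in which $\mathscr H$ is one vertex, or two non-adjacent vertices with groups $\mathbb Z_2$. It must be read as forbidding $\sG=\mathscr H$ as well: for $\Ga=\mathbb Z$ or $\mathbb Z_2\ast\mathbb Z_2$ the crossed product is the hyperfinite factor, and uniqueness fails. So read, it is exactly the condition $V_0=\emptyset$.

(2) Lemma \ref{pingpong} depends on commutativity. We therefore do not reprove the theorems of \cite{PV11,Io12,Va13} for general amenable subalgebras. The results of \cite{CKE21} concern only abelian ones.

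\medskip
The last result of \cite{CKE21} follows in the same way. There a group $\Lambda$ is called \emph{$\mathcal C$-superrigid} if, in every tracial crossed product $\M=\P\rtimes\Lambda$, each masa $\A\subset p\M p$ whose normalizer generates a finite index subalgebra satisfies $\A\prec_\M\P$.

\begin{cor}
A graph product of non-amenable $\mathcal C$-superrigid groups is $\mathcal C$-superrigid.
\end{cor}

\begin{proof}
Let $\A\subset p\M p$ be such a masa, where $\M=\P\rtimes\sG\{\Ga_v\}$. The vertex groups are infinite, so each $v\in V_0$ is adjacent to all other vertices, and $\M=(\P\rtimes\Ga_{\lk(v)})\rtimes\Ga_v$. By \eqref{index}, the hypothesis on $\Ga_v$ applies to the masas $\A s\subset s\M s$. Thus \eqref{links} holds for $v\in V_0$ as well as for $v\notin V_0$. The rest of the proof of Theorem \ref{main}, with $U=V$ and $W=\emptyset$, gives $\A\prec_\M\P$.
\end{proof}

\end{document}
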